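# The groups of triangulated surfaces and orbifolds as subgroups of wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin presented affine Weyl groups by diagrams of affine mutation type, and attached a mutation-invariant group to every unpunctured surface or orbifold. We determine all of the latter groups. We also extend the construction to every triangulation of every marked surface or orbifold, with finitely many exceptional surfaces. For a bordered surface the group is an explicit subgroup of a wreath product. For a closed surface it is a central extension of such a subgroup by $\mathbb Z$. We classify these groups up to isomorphism and disprove a conjecture of Felikson, Lawson, Shapiro and Tumarkin.

## 1. Introduction

### Known results

Barot and Marsh [BM] obtained a presentation of a finite Weyl group from each diagram in the corresponding mutation class. Felikson and Tumarkin [FT, Theorem 4.7] did the same for affine Weyl groups. They also defined a group $W_{\mathcal G}$ for each diagram $\mathcal G$ of an unpunctured surface or orbifold, and proved that it is mutation-invariant. They asked which groups arise and whether they distinguish surfaces [FT, §8].

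The main later results are the following.

* Felikson, Lawson, Shapiro and Tumarkin [FLST] showed that, for unpunctured surfaces, $W_{\mathcal G}$ does not depend on how the marked points are distributed among the boundary components. They constructed a surjection onto an extended affine Weyl group of type $A$, and conjectured that it is an isomorphism [FLST, Conjecture 5.2].
* Felikson, Shapiro and Tumarkin [FeST] defined a group $G(Q)$ for *loop-free* triangulations of punctured surfaces. They proved invariance when punctures and boundary components number at least four in total, and gave a version for orbifolds.
* Qiu and Zhou [QZ1] presented the analogous braid twist groups of unpunctured surfaces. These are kernels of Abel–Jacobi maps on surface braid groups [BMQS, Lemma 5.7]. Versions with punctures appear in [Q, QZ2].

### New results

Let $S$ be a compact connected oriented surface of genus $g$ with $b\ge0$ boundary components. It carries $m$ boundary marked points (at least one on each component), a set $P$ of $p$ punctures, and $q$ orbifold points of order 2. We assume $m+p>0$. Put
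$$\nu=2g+b+p-1,\qquad N=2\nu-2+m+q.$$
Every ideal triangulation has $N$ triangles.

Call $S$ *small* if $N<\nu+2$. There are finitely many small surfaces:

* spheres with $p+q\le4$, and closed tori with $p+q\le2$;
* discs with $m+p+q\le3$, and the annulus with $m=2$, $p=q=0$ (these have finite or affine type);
* the one-holed torus with $m=1$, $p=q=0$.

Let $\Gamma$ be the orbifold fundamental group of $S$, where **both punctures and orbifold points are cone points of order 2**. Let $H$ be the quotient of $\Gamma^{\rm ab}$ by the classes of loops around the $q$ orbifold points, and let $\bar\chi:\Gamma\to H$ be the projection. Define
$$\mathcal W(S)=\Big\{(a_1,\dots,a_N)\sigma\in\Gamma^N\rtimes\mathfrak S_N:\ \sum_i\bar\chi(a_i)=0\Big\}.$$

In §2 we give a finite presentation of a group $W(T)$, with one generator $s_i$ per arc, for every ideal triangulation $T$. Loops and self-folded triangles are allowed.

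**Theorem A.** *Let $T$ be any triangulation of a surface $S$ that is not small.*

1. *If $S$ has boundary, then $W(T)\cong\mathcal W(S)$. If $S$ is closed, there is a central extension*
$$1\to\mathbb Z\to W(T)\to\mathcal W(S)\to1.$$
2. *If $T'$ is obtained by mutation at $k$, there is an isomorphism $W(T')\to W(T)$ given by*
$$s_i'\mapsto\begin{cases}s_ks_is_k&\text{if } i\to k\text{ in the diagram of }T,\\ s_i&\text{otherwise.}\end{cases}\tag{$*$}$$
3. *If $p=0$, then $W(T)$ is the group $W_{\mathcal G}$ of [FT]. If $q=0$ and $T$ is loop-free, it is the group $G(Q)$ of [FeST]. Both identifications preserve generators.*

In finite and affine type, $\mathcal W(S)$ is the usual model of the Weyl group. Discs with $(p,q)=(0,0),(0,1),(1,0),(1,1),(0,2),(2,0)$ give $A_{N-1},B_N,D_N,\tilde B_N,\tilde C_N,\tilde D_N$, and annuli with $p=q=0$ give $\tilde A_{N-1}$. So part 1 extends the classical types of the affine theorem of [FT] to general surfaces. Part 2 removes the loop-free hypothesis of [FeST], and covers new surfaces such as once-punctured closed surfaces of genus at least 2.

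Call $S$ *hyperbolic* if it is neither small nor one of the discs and annuli just listed.

**Theorem B.** *For hyperbolic surfaces, two groups $W(T)$ are isomorphic if and only if the surfaces have the same numbers $2g+b$, $m$, $p$, $q$. In particular, the group determines a closed hyperbolic surface. Each of these groups contains a nonabelian free group, and none is isomorphic to a Coxeter group.*

The only small unpunctured surface with more than two arcs is the one-holed torus. The next result therefore completes the determination of the groups in [FT, §8]. Here $F_r$ is the free group of rank $r$.

**Proposition C.** *For the one-holed torus with one marked point, $W_{\mathcal G}\cong(F_3\rtimes F_2)\rtimes\mathfrak S_3$, with the actions given in §7. This group is not isomorphic to $\mathcal W(S)$.*

**Corollary D.** *Conjecture 5.2 of [FLST] is false for every unpunctured surface other than a disc or an annulus.*

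We do not treat the small closed surfaces or the exceptional mutation classes.

### Sources of the method

The main algebraic input is a theorem of Rowen, Teicher and Vishne [RTV], stated in §3. When $p=q=0$ and the dual graph is simple, $W_{\mathcal G}$ is one of their "Coxeter covers" of $\mathfrak S_N$. That case of Theorem A(1) follows from their work once the connection is noticed. The definition of $\mathcal W(S)$ parallels the Abel–Jacobi kernels above. The use of cone points follows Allcock [A]. Central extensions of subgroups of $\Gamma\wr\mathfrak S_N$ by $H_2(\Gamma)$ appear in Sinchuk's work [Si].

## 2. The presentation

Unless stated otherwise, $S$ is not small, so $N\ge\nu+2$. We regard a pending arc as a loop enclosing its orbifold point. It is then a side of exactly one triangle.

Choose a point in each triangle, and call these points the *vertices* $V$. Attach a path in $S\setminus P$ to each arc, denoted by the same letter, as follows.

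* A pending arc gives a *pending loop*. It is based at the vertex of its triangle and encircles the orbifold point.
* The two arcs of a self-folded triangle give two *edges* from its vertex to the vertex of the neighbouring triangle. These edges bound a bigon around the enclosed puncture. The choice of labelling is immaterial (§5).
* Any other arc gives the *edge* that crosses it and joins the two adjacent vertices.

The edges form a connected graph $\Delta$ without loops, homotopy equivalent to $S\setminus P$. Its first Betti number is $\nu$. At most two edges join any two vertices, since three would force $N=\nu=2$.

A *walk* is a path made of edges and pending loops. It is an *edge walk* if it uses only edges, and it is *open* if its ends differ. For an open walk $\gamma$, define a word $s_\gamma$ recursively.

1. If $\gamma=e_1\cdots e_k$ is an edge walk visiting only its two ends, put $s_\gamma=s_{e_1}\cdots s_{e_k}$.
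2. If an edge walk visits another vertex, cut it at the first such visit as $\gamma=\alpha\beta$. Put $s_\gamma=s_\alpha s_\beta s_\alpha$.
3. If $\gamma=e_1\cdots e_jh\beta$, where $h$ is the first pending loop, put $s_\gamma=\rho\,s_{e_1\cdots e_j\beta}\,\rho$ with $\rho=s_{e_1}\cdots s_{e_j}s_hs_{e_j}\cdots s_{e_1}$.

For an edge walk without repeated vertices, this is the familiar word $s_{e_1}\cdots s_{e_k}\cdots s_{e_1}$.

**Definition.** The group $W(T)$ has one generator $s_i$ for each arc, and the following relations.

* **(W1)** $s_i^2=1$.
* **(W2)** Let $e$ be an edge and $\gamma$ an open edge walk of length at most 4. Then $(s_es_\gamma)^2=1$ if they have no common end, and $(s_es_\gamma)^3=1$ if they have exactly one.
* **(W3)** If $h$ is a pending loop at $u$, then $s_h$ commutes with:
  * $s_\gamma$, for each open edge walk $\gamma$ of length at most 3 with neither end at $u$;
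  * $s_{h'}$, for each pending loop $h'$ not at $u$;
  * $s_es_{h'}s_e$, for each edge $e$ at $u$ and each pending loop $h'$ at $u$, including $h'=h$.
* **(W4)** For each puncture, write the closed walk bounding its face as $e\gamma$, with $e$ an edge. Then $(s_es_\gamma)^2=1$.

In (W4), faces are those of $\Delta$ together with the pending loops. The walk contains an edge because $N\ge2$. We will see in §4 that the choice of $e$ and of direction is immaterial.

## 3. The relations (W1)–(W3)

Consider homotopy classes of paths in $S\setminus P$, with the orbifold points as cone points of order 2. Let $\mathcal B$ be the group of families $(\gamma_v)_{v\in V}$ of such classes, where $\gamma_v$ starts at $v$ and the endpoints exhaust $V$. Multiplication is concatenation from left to right.

For a path $\gamma$ from $u$ to $v\ne u$, the *transposition* $\tau(\gamma)$ consists of $\gamma$ at $u$, $\gamma^{-1}$ at $v$, and constant paths elsewhere. Its support is $\{u,v\}$. For a pending loop $h$ at $u$, the involution $\tau(h)$ consists of $h$ at $u$ and constant paths elsewhere. Its support is $\{u\}$.

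Conjugates of transpositions are transpositions. Direct multiplication gives the following rule for all these involutions and their conjugates.

**(O)** Involutions with disjoint supports commute. The product of two transpositions with exactly one common end has order 3. The product of a transposition and an involution supported at one of its ends has order 4.

**Lemma 1.** *Under $s_i\mapsto\tau(i)$, the word $s_\gamma$ has value $\tau(\gamma)$.*

*Proof.* In case 1, cancel backtracks in both the walk and the word. At most two edges are involved, so what remains is a palindrome $efe\cdots e$. It moves the two ends along $\gamma$ and $\gamma^{-1}$.

In case 2, $\tau(\alpha)\tau(\beta)\tau(\alpha)=\tau(\alpha\beta)$.

In case 3, put $\alpha=e_1\cdots e_j$. The value of $\rho$ is the loop $\alpha h\alpha^{-1}$ at the initial vertex, with constant paths elsewhere. It conjugates $\tau(\alpha\beta)$ to $\tau(\alpha h\beta)$. ∎

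By (O), the elements $\tau(i)$ therefore satisfy (W1)–(W3).

Choose a spanning tree $\Delta_0$ of $\Delta$. Let $X$ be the set of the $\nu$ remaining edges, oriented arbitrarily. Collapsing the tree gives
$$\mathcal B=F^V\rtimes\mathfrak S_V,\qquad F=F(X)*\mathop{\ast}_h\langle h\mid h^2\rangle,$$
where $F(X)$ is free on $X$. Write $a_v$ for the element $a\in F$ placed in the factor, or *slot*, $v$. Then:

* a tree edge $uv$ gives the permutation $(uv)$;
* an edge $x\in X$ from $u$ to $v$ gives $(uv)_x:=x_ux_v^{-1}(uv)$;
* a pending loop $h$ at $u$ gives $h_u$.

Let $\chi:F\to\mathbb Z^X=H_1(S\setminus P)$ be the natural map, which kills the pending loops. Put
$$W^0=\Big\{(a_v)\sigma\in\mathcal B:\ \sum_v\chi(a_v)=0\Big\},\qquad K_I=F(X)^I\cap W^0\quad(I\subseteq V).$$

**Lemma 2.** *If $|I|\ge3$ or $\nu\le1$, then $K_I$ is generated by the elements $x_ux_v^{-1}$ with $x\in X$ and $u,v\in I$.*

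*Proof.* This is clear for $\nu\le1$. Otherwise fix $u\in I$. The subgroup generated projects onto $F(X)^{I\setminus u}$, and also onto slot $u$. It contains $[x_ux_v^{-1},y_uy_w^{-1}]=[x,y]_u$ for distinct $u,v,w$. So it contains the whole commutator subgroup of $F(X)$ in slot $u$, which is the kernel of $K_I\to F(X)^{I\setminus u}$. ∎

It follows that the $\tau(i)$ generate $W^0$. We use two results from [RTV].

**(T1)** [RTV, §2; due to Sergiescu.] The transpositions along the edges of a tree on $V$ generate $\mathfrak S_V$. Defining relations are $s_e^2=1$ and those in (a) below.

**(T2)** [RTV, Theorem 5.7.] Suppose $\nu\le1$, or $N\ge5$, or $(N,\nu)=(4,2)$. Then $K_V$ has generators $x_{uv}=x_ux_v^{-1}$ and defining relations
$$x_{uu}=1,\qquad x_{uv}x_{vw}=x_{vw}x_{uv}=x_{uw},\qquad [x_{uv},y_{wt}]=1\quad(u,v,w,t\text{ distinct}).$$

The hypothesis of (T2) follows from $N\ge\nu+2$.

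**Proposition 3.** *Let $G$ be a group with elements $s_i$, indexed by the arcs, that satisfy $s_i^2=1$ and the following conditions.*

* **(a)** *We have $(s_es_f)^2=1$ for disjoint edges, and $(s_es_f)^3=1$ for edges with exactly one common end. If $e,f,f'$ join one vertex to three distinct vertices, then $[s_e,s_fs_{f'}s_f]=1$.*
* **(b)** *Let $x\in X$ be parallel to a tree edge $e$. Then $(s_xs_fs_es_f)^3=1$ for each tree edge $f\neq e$ meeting $e$. If two such edges $f,f'$ meet different ends of $e$, then $[s_x,s_fs_es_{f'}s_es_f]=1$.*
* **(c)** *Any two distinct elements of $X$ can be named $x,y$ so that the following holds. The element $s_x$ commutes with some word in the generators of $\Delta_0\cup\{y\}$ whose value in $\mathcal B$ is $(wt)_y$, where $w,t$ are not ends of $x$.*
* **(d)** *Relations (W3) hold. Walks of length 3 are required only when $u$ is an end of a double edge.*

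*Then $\tau(i)\mapsto s_i$ extends to a homomorphism $W^0\to G$.*

*Proof.* By (T1) there is a homomorphism $\mathfrak S_V\to G$. We denote permutations and their images alike.

*Step 1: one edge $x=uv$ of $X$.* Here $N\ge3$. The element $s_x$ commutes with the following transpositions $(wt)$, where $w,t\notin\{u,v\}$:

* those along tree edges, by (a);
* those where $w,t$ are both tree neighbours of $u$, or both of $v$, by (a);
* if $u,v$ are adjacent in the tree, those where $w$ is a tree neighbour of $u$ and $t$ is one of $v$, by (b).

These transpositions connect $V\setminus\{u,v\}$, since they allow any tree path to bypass $u$ and $v$. Hence $s_x$ centralizes $\mathfrak S_{V\setminus\{u,v\}}$.

Next, $(s_x(uw))^3=1$ for some $w\notin\{u,v\}$. If $u$ has a tree neighbour $w\ne v$, this is (a). Otherwise the tree contains edges $e=uv$ and $f=vw$, and it is (b). By conjugation it holds for every $w\notin\{u,v\}$. The same argument applies to $v$.

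Number the vertices so that $u=1$ and $v=N$. Then $(12),\dots,(N-1\;N),s_x$ satisfy the Coxeter relations of $\tilde A_{N-1}$. The subgroup $E_x=\langle\mathfrak S_V,\tau(x)\rangle$ of $\mathcal B$ is the standard model $\mathbb Z^{N-1}\rtimes\mathfrak S_N$ of this Coxeter group. We obtain a homomorphism $E_x\to G$.

Let $x_{wt}\in G$ be the image of $x_wx_t^{-1}$. These elements satisfy the relations of (T2) that involve only $x$, and $\mathfrak S_V$ permutes their indices.

*Step 2: two edges of $X$.* By (c) and Step 1 applied to $y$, the element $s_x=x_{uv}(uv)$ commutes with $y_{wt}(wt)$, where $u,v,w,t$ are distinct. By Step 1, $s_x$ commutes with $(wt)$, and $(uv)$ commutes with $y_{wt}$. Hence $[x_{uv},y_{wt}]=1$. Conjugation gives this for all distinct indices. By (T2) we obtain a homomorphism
$$W':=K_V\rtimes\mathfrak S_V\to G.$$

*Step 3: pending loops.* Let $\Lambda=\ker(F\to F(X))$. It is the free product of the groups $\langle aha^{-1}\rangle$ of order 2, over all $a\in F(X)$ and all pending loops $h$. We have $W^0=\Lambda^V\rtimes W'$. The group $\Lambda^V$ is generated by the involutions $(aha^{-1})_v$, subject only to commutation in different slots.

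Fix $h$ at $u$. The group $W'$ permutes the elements $(aha^{-1})_v$ transitively. The stabilizer of $h_u$ is $K_{V\setminus u}\rtimes\mathfrak S_{V\setminus u}$. Lemma 2 applies to $V\setminus u$, because $N-1\ge\nu+1$. So the stabilizer is generated by $\mathfrak S_{V\setminus u}$ together with one element $(wt)_x$, $w,t\ne u$, for each $x\in X$.

Tree walks of length at most 2 supply generators of $\mathfrak S_{V\setminus u}$. For $x\in X$ we use the following walk.

* If $x$ misses $u$, use $x$.
* If $x=uv$ and there is a tree edge $f=wu$ with $w\ne v$, use $fx$.
* Otherwise there are tree edges $f=wv$ and $e=vu$. Use $fex$.

Only the last case has length 3, and there $u$ lies on a double edge. By (d) and Lemma 1, $s_h$ centralizes the image of the stabilizer. Thus $h_u\mapsto s_h$ extends $W'$-equivariantly to all the elements $(aha^{-1})_v$.

Finally fix $h,h'$, possibly equal. Since $N\ge3$ or $\nu=0$, the group $W'$ is transitive on the pairs
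$$\big((aha^{-1})_v,\ (a'h'a'^{-1})_w\big),\qquad v\ne w.$$
By (d), the images of one such pair commute, so the images of all such pairs commute. This defines the homomorphism on $\Lambda^V\rtimes W'$. ∎

**Corollary 4.** *Relations (W1)–(W3) present $W^0$.*

*Proof.* Conditions (a), (b) and (d) are among these relations. For (c) we have $N\ge4$. By (W2) and Lemma 1, it suffices to find an open edge walk of length at most 4 in $\Delta_0\cup\{y\}$ that uses $y$ once and has no end on $x=uv$.

* If $y$ is disjoint from $x$, take $y$.
* If $y=wu$ with $w\ne v$, follow $y$ by a shortest tree path from $u$ to $V\setminus\{u,v,w\}$. That path has length at most 3.
* If $y$ is parallel to $x$, no tree edge joins $u$ and $v$. If they have distinct tree neighbours $w$ and $t$, take the walk through $w,u,v,t$. Otherwise both are leaves attached to one vertex $w$, which has a third tree neighbour $t$. Take the walk through $w,u,v,w,t$.

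Proposition 3 now gives an inverse to $s_i\mapsto\tau(i)$. ∎

## 4. Punctures: proof of Theorem A(1)

For $z\in P$, let $c_z\in F$ represent a circle around $z$. Let $R$ be the normal closure of the elements $c_z^2$, so that $\Gamma=F/R$. The group $R/[F,R]$ is abelian, and $F$ acts trivially on it. Hence
$$M=\Big\{(r_v)\in R^V:\ \prod_v r_v\in[F,R]\Big\}$$
is a normal subgroup of $\mathcal B$ contained in $W^0$.

**Lemma 5.** $W(T)=W^0/M$.

*Proof.* Let $M'$ be the normal closure in $W^0$ of the relators (W4). If $e=uv$, then $\tau(e)\tau(\gamma)$ consists of the loop $e\gamma$ at $u$ and the loop $(\gamma e)^{-1}$ at $v$. Up to inversion, the relator is therefore $r_u(r')_v^{-1}$, where $r,r'$ are conjugates of $c_z^2$. Thus $M'\subseteq M$.

Since $N\ge3$ or $\nu=0$, the group $W^0\cap F^V$ projects onto any two slots. So $M'$ contains $r_u(r')_v^{-1}$ for all $u\ne v$ and all conjugates $r,r'$ of the same $c_z^2$. Dividing two such elements gives $[a,c_z^2]_u\in M'$ for every $a\in F$. Hence $[F,R]^V\subseteq M'$.

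Modulo $[F,R]^V$, the elements $r_u(r')_v^{-1}$ generate the subgroup of $(R/[F,R])^V$ with trivial product. Therefore $M'=M$, and Corollary 4 finishes the proof. ∎

Since $H=\mathbb Z^X/\chi(R)$, the image of $W^0$ in $\Gamma^V\rtimes\mathfrak S_V$ is $\mathcal W(S)$. The kernel of $W(T)\to\mathcal W(S)$ is $(R^V\cap W^0)/M$. Multiplying the entries identifies it with
$$(R\cap\ker\chi)/[F,R].$$
It is central, because conjugation does not change this product modulo $[F,R]$.

The group $R$ is generated by squares. So its image in $F^{\rm ab}=\mathbb Z^X\oplus(\mathbb Z/2)^q$ has trivial second component, and $R\cap\ker\chi=R\cap[F,F]$. As $F$ is a free product of cyclic groups, $H_2(F)=0$. The five-term exact sequence gives
$$(R\cap[F,F])/[F,R]\cong H_2(\Gamma;\mathbb Z).$$

If $S$ has boundary, then $\Gamma$ is a free product of cyclic groups, so $H_2(\Gamma)=0$. If $S$ is closed and not small, then $2-2g-(p+q)/2<0$. So $\Gamma$ is a cocompact Fuchsian group, and $H_2(\Gamma)=\mathbb Z$. ∎

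## 5. Mutations: proof of Theorem A(2)

The groups $\mathcal B$, $W^0$ and $M$ depend only on $S$ and the point set $V$. Indeed, $W^0$ consists of the families whose sum vanishes in $H_1(S\setminus P)$. The subgroup $M$ is normally generated in $\mathcal B$ by the families in which two vertices circle the same puncture twice, in opposite directions. It therefore suffices to compare the generators of $T$ and $T'$ inside $W^0/M$.

**Bigons.** Suppose two vertices $u,v$ lie in a disc with one puncture and no orbifold point. The classes of paths from $u$ to $v$ in the punctured disc are $\epsilon_j=c^j\epsilon_0$, $j\in\mathbb Z$, where $c$ circles the puncture. The sides of a bigon around the puncture are two consecutive $\epsilon_j$. Since $\tau(\epsilon_{j+2})\tau(\epsilon_j)\in M$, all such bigons give the same unordered pair in $W^0/M$.

If $u$ is the vertex of a self-folded triangle, conjugation by $c_u\in\mathcal B$ exchanges these two generators and fixes all others. So exchanging the labels of the two arcs is an automorphism of $W(T)$. Mutation at the inner arc is this exchange followed by a flip of the enclosing loop [FoST]. It remains to treat ordinary flips.

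**A non-pending arc.** Let $k$ separate triangles with vertices $u$ and $v$. Let $f_1,f_2,f_3,f_4$ be the sides of the resulting quadrilateral in cyclic order. We take $f_1,f_2$ at $u$ and $f_3,f_4$ at $v$, with arrows $f_1\to k$ and $f_3\to k$ before any cancellation.

Place $u$ near the middle of $f_2$, and $v$ near the middle of $f_4$. These points serve as vertices for both triangulations.

Suppose first that no two adjacent sides are the same arc. The edge $k$ is unchanged, as are the ends of paths entering through $f_2$ or $f_4$. The ends entering through $f_1$ or $f_3$ are prolonged along $k$. Conjugation by $\tau(k)$ prolongs along $k$ every end of a path at $u$ or $v$. So the new generators are given by $(*)$. This includes the case $f_1=f_3$, pending sides, and sides enclosing a self-folded triangle.

Suppose next that the flip creates a self-folded triangle, say $f_1=f_4=f$. Then $f_2\ne f_3$, since $S$ is not small. Paths through $f_2$ and $f_3$ change as before. The edges $k$ and $f$ form a bigon around the same puncture before and after the flip, so their generators may be taken unchanged. This agrees with $(*)$, because no arrow joins $f$ and $k$.

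A flip that destroys a self-folded triangle is inverse to one that creates it. The inverse of the isomorphism just found conjugates the $s_i$ with $k\to i$. Composing it with conjugation by $s_k$ gives $(*)$, because $s_k$ commutes with the generators not joined to $k$, by (W2)–(W4).

**A pending arc.** Here $k$ lies in a digon with distinct sides $f_1,f_2$, where $f_1\to k$. Place the vertex near the middle of $f_2$. After the flip, paths entering through $f_1$ pass on the other side of the cone point, so they are prolonged by the loop $k$. All other paths are unchanged. This is again $(*)$. ∎

## 6. Comparison: proof of Theorem A(3)

In both cases $T$ has no self-folded triangles. So each vertex meets at most three edges and pending loops in total, and arrows of the diagram come from corners of triangles.

Two triangles joined by a double edge form one of two shapes:

* a digon with a puncture of valence 2, in which case the two arrows cancel;
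* an annulus bounded by their third sides, in which case the arrows add up to weight 4.

For a double edge between $u$ and $v$, call its edges $1$ and $3$. Call the other edges at its ends $2=uw$ and $4=vt$, when they exist.

Two consecutive arrows lie either in one triangle or in adjacent corners at a marked point. Hence a chordless oriented cycle is a triangle of $T$, or runs around a puncture, or uses two arrows of a triangle whose third arrow is cancelled.

### The groups of [FT]

Let $p=0$. Every double edge then comes from an annulus. No pending loop is based on a double edge, since capping a boundary circle of that annulus would create a puncture.

By [FT, §§8.1–8.2], the relations of $W_{\mathcal G}$ are $s_i^2=1$ and the following, where $\omega_{ij}$ is the weight of the arrow joining $i$ and $j$.

1. $(s_is_j)^n=1$, with $n=2,3,4$ for $\omega_{ij}=0,1,2$.
2. For each oriented triangle $i\to j\to k\to i$, the relation $(s_is_js_ks_j)^n=1$. Here $n=2,3,4$ according as $(\sqrt{\omega_{ij}\omega_{jk}}-\sqrt{\omega_{ki}})^2=0,1,2$.
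3. For each double edge at which $2$ and $4$ exist, suitably labelled,
$$(s_1\,s_2s_3s_4s_3s_2)^2=1\ \text{ if }w\ne t,\qquad (s_1\,s_2s_3s_4s_3s_2)^3=1\ \text{ if }w=t.$$
4. If $w=t$ and there is a third edge $5$ at $w$, the relation $(s_1\,s_2s_3s_4s_5s_4s_3s_2)^2=1$.

Items 3 and 4 are the relations for the subdiagrams $\tilde A_{2,2}$, $\mathcal H_0$ and $\mathcal H$. The exponents in item 2 are as follows.

| Sides of the triangle | $j$ an edge | $j$ pending |
|---|---|---|
| three edges, no two parallel | 2 | – |
| three edges, two parallel | 3 | – |
| two edges, one pending loop | 2 | 3 |
| one edge, two pending loops | 2 | 4 |

By (O), all these relations hold for the $\tau(i)$. In item 3 the word following $s_1$ has support $\{w,t\}$ or $\{u,w\}$ respectively. In item 4 its support is the pair of ends of edge $5$.

For the converse we apply Proposition 3 to $G=W_{\mathcal G}$. Choose $\Delta_0$ to contain edge $3$ of every double edge, and also edge $4$ whenever $w=t$. This is possible because the prescribed edges form disjoint paths. Conditions (a), (b) and (d) follow from items 1–3.

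For (c), we have $N\ge4$, and no two edges of $X$ are parallel. Disjoint edges commute. Suppose $x,y\in X$ share a vertex. The third edge $f$ at that vertex lies in the tree. If $f$ is parallel to neither, then $s_x$ commutes with $s_fs_ys_f$, as required.

Otherwise we may take $x=1$, $f=3$ and $y\in\{2,4\}$. The other of $2,4$ exists and lies in the tree, because the tree is connected.

* If $w\ne t$, the word $s_2s_3s_4s_3s_2$ satisfies (c).
* If $w=t$, then $y=2$. Since $N\ge4$, edge $5$ exists and lies in the tree. The word $s_2(s_3s_4s_5s_4s_3)s_2$ satisfies (c).

Thus $W_{\mathcal G}=W^0=W(T)$.

### The groups of [FeST]

Let $q=0$, and suppose no arc of $T$ is a loop. The group $G(Q)$ has the relations $s_i^2=1$, the Coxeter relations of item 1, and
$$(s_{i_1}\,s_{i_2}\cdots s_{i_d}\cdots s_{i_2})^2=1$$
for each chordless oriented cycle $i_1\to\dots\to i_d\to i_1$.

Every double edge comes from a punctured digon. Otherwise both boundary circles of the annulus would lie in $\partial S$, and $S$ would be small. Also $w\ne t$. Otherwise the third side at $w$ would be a boundary loop, giving the small case $N=3$, $\nu=2$.

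The chordless oriented cycles are therefore:

* the triangles of $T$ with three uncancelled arrows;
* the 4-cycles on $1,2,3,4$ at punctured digons;
* the cycles around punctures of valence at least 3.

A cycle of the last kind is chordless and visits distinct triangles, because a triangle with two corners at a puncture would have a loop as a side.

Relations for the first two kinds hold in $\mathcal B$ by (O). Relations for the third kind, together with $(s_1s_3)^2=1$ at digons, are exactly (W4). The remaining Coxeter relations hold by (O). So there is a homomorphism $G(Q)\to W(T)$ preserving generators.

Conversely, $G(Q)$ satisfies (a). The first relation in (b) follows from the braid relations and $[s_1,s_3]=1$. The second is the 4-cycle relation. Condition (c) follows as for the groups of [FT], and (d) is vacuous. Proposition 3 gives a homomorphism $W^0\to G(Q)$. It kills the relators (W4), so it induces the inverse map. ∎

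## 7. Consequences

### Proof of Theorem B

For hyperbolic $S$, the group $\Gamma$ is a non-elementary Fuchsian group. Centralizers of its nontrivial elements are cyclic, and its nontrivial normal subgroups contain $F_2$. This gives the following fact.

**(C)** If $U\le\Gamma^J$ contains a nonabelian subgroup in each slot of $J\subseteq V$, then the centralizer of $U$ in $\Gamma^V\rtimes\mathfrak S_V$ is $\Gamma^{V\setminus J}\rtimes\mathfrak S_{V\setminus J}$.

Write $\mathcal W=\mathcal W(S)$ and $L=\ker\bar\chi\supseteq[\Gamma,\Gamma]$. Let $L_v\le\mathcal W$ be the copy of $L$ in slot $v$. Then $\mathcal W$ contains $F_2$, and hence so does $W(T)$. By (C), $\mathcal W$ has trivial centre. So $W(T)$ determines $\mathcal W$ as its quotient by the centre, and it determines whether $S$ is closed.

*Recovering the slots.* Let $K\le\mathcal W\cap\Gamma^V$ have finite index in $\mathcal W$. Take $1\ne a\in K$, and let $I$ be the set of slots where $a$ is nontrivial. The derived subgroup of the centralizer $C_K(a)$ lies in $\Gamma^{V\setminus I}$ and contains a copy of $F_2$ in each of those slots. By (C), its centralizer in $\mathcal W$ is
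$$\mathcal W\cap(\Gamma^I\rtimes\mathfrak S_I).$$
As $a$ varies, the minimal subgroups obtained in this way are exactly the $L_v$.

Given an isomorphism $\phi:\mathcal W(S)\to\mathcal W(S')$, intersecting finite-index subgroups lets us choose $K$ so that $\phi(K)$ has the same form. Hence $\phi$ matches the subgroups $L_v$ on the two sides, and $N=N'$. The normalizer of $L_v$ in $\mathcal W$, modulo its centralizer, is $\Gamma$, and $L_v$ maps onto $L$. So $\Gamma\cong\Gamma'$ and $H\cong H'$.

*Recovering the numbers.* If $S$ has boundary, then
$$\Gamma=F_{2g+b-1}*(\mathbb Z/2)^{*(p+q)},\qquad H=\mathbb Z^{2g+b-1}\oplus(\mathbb Z/2)^p.$$
These groups determine $2g+b$, $p$ and $q$, and then $N$ determines $m$. Conversely, these four numbers determine $N$ and the map $\Gamma\to H$, and hence $W(T)$.

If $S$ is closed, then $H=\mathbb Z^{2g}\oplus(\mathbb Z/2)^{p-1}$ determines $g$ and $p$, and $N$ determines $q$. Conversely, $W^0/M$ depends only on $S$.

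*The groups are not Coxeter groups.* For closed $S$ the centre is infinite, while a finitely generated Coxeter group has finite centre.

Suppose $S$ has boundary, and let $A\ne1$ be normal in $\mathcal W$. By (C), $A$ meets $L^V$ nontrivially. Taking commutators shows that it meets some $L_v$, and hence every $L_v$, in a nontrivial normal subgroup of $\Gamma$. By (C) again, $A$ has trivial centralizer. So $\mathcal W$ is directly indecomposable.

If $\mathcal W$ were a Coxeter group, it would thus be irreducible, infinite and non-affine. Such groups contain rank-one isometries of their Davis complexes [CF] and are acylindrically hyperbolic. An acylindrically hyperbolic group has no normal subgroup that is a direct product of two infinite groups [O]. But $L^V$ is such a subgroup. ∎

For example, the one-holed torus and the pair of pants, each with three boundary marked points, have isomorphic groups although their genera differ.

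### Proof of Proposition C

Use the notation of §6. There are three vertices $u,v,w$. Take $\Delta_0=\{3,4\}$, $x=1$ and $y=2$. Our commutator convention is $[a,a']=aa'a^{-1}a'^{-1}$.

The relations on $s_1,s_3,s_4$ present $E_x\cong W(\tilde A_2)$. Those on $s_2,s_3,s_4$ present $E_y\cong W(\tilde A_2)$. Thus $W_{\mathcal G}$ is a quotient of
$$E_x*_{\mathfrak S_3}E_y=(\mathbb Z^2*\mathbb Z^2)\rtimes\mathfrak S_3.$$
The three rotations of a triangle relation are equivalent, given the braid relations. So the remaining relations are
$$(s_1s_2)^3=(s_3s_1s_3\,s_2)^3=(s_1\,s_2s_3s_4s_3s_2)^3=1.$$

These are the braid relations between $x_{uv}^i(uv)$ and $y_{uw}^j(uw)$ for $(i,j)=(1,1),(-1,1),(1,2)$. Moving the permutations to the right turns each into
$$x_{uv}^i\,y_{vw}^j\,x_{wu}^i\,y_{uv}^j\,x_{vw}^i\,y_{wu}^j=1.$$
Permuting $u,v,w$ changes this relator only by cyclic rotation and inversion. Hence $W_{\mathcal G}=A\rtimes\mathfrak S_3$, where $A$ is $\mathbb Z^2*\mathbb Z^2$ modulo these three relators and $\mathfrak S_3$ permutes the indices.

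Put $\alpha=x_{uw}$, $\beta=y_{uw}$, $\xi=x_{vw}$ and $\eta=y_{vw}$. The relations of $A$ become
$$[\alpha,\xi]=[\beta,\eta]=1,\qquad[\alpha^i,\eta^j]=[\xi^i,\beta^j]$$
for the same three pairs $(i,j)$.

Using $(1,1)$, set $\zeta=[\alpha,\eta]=[\xi,\beta]$. The other two pairs give $\alpha^{-1}\zeta\alpha=\xi^{-1}\zeta\xi$ and $\beta\zeta\beta^{-1}=\eta\zeta\eta^{-1}$. So the presentation says exactly that $\alpha$ and $\beta$ act by conjugation as
$$\alpha:(\xi,\eta,\zeta)\mapsto(\xi,\ \zeta\eta,\ \xi\zeta\xi^{-1}),\qquad \beta:(\xi,\eta,\zeta)\mapsto(\zeta^{-1}\xi,\ \eta,\ \eta\zeta\eta^{-1}).$$
Both maps are automorphisms of the free group on $\xi,\eta,\zeta$. Therefore $A=F_3\rtimes F_2$.

It follows that $W_{\mathcal G}$ contains no $\mathbb Z^3$. On the other hand, $\mathcal W(S)$ contains $[F_2,F_2]^3$, which does. ∎

### Proof of Corollary D

An extended affine Weyl group acts on $U\oplus U_0^*$, where $U$ is a positive semidefinite quadratic space with radical $U_0$. It acts trivially on $U_0$ and on $(U\oplus U_0^*)/U$, and through a finite Weyl group on $U/U_0$. So it has a unipotent subgroup of finite index, and is virtually nilpotent.

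An unpunctured surface other than a disc or an annulus is either hyperbolic or the torus of Proposition C. In both cases $W_{\mathcal G}$ contains $F_2$, so it is not virtually nilpotent. ∎

### The four-punctured sphere

This is the only small surface covered by the main theorem of [FeST]. Its exclusion is necessary if Theorem A is to describe $G(Q)$.

The tetrahedral triangulation has a quiver with vertices $i,i'$ for $i=1,2,3$. There is an arrow from each member of one pair to each member of the cyclically next pair. The only chordless oriented cycles are the eight triangles.

Let $C$ be the free product of three groups $\langle a^{(i)}\rangle$ of order 2. Send $s_i$ to $(0\,i)$ and $s_{i'}$ to $(0\,i)_{a^{(i)}}$ in $C\wr\mathfrak S_{\{0,1,2,3\}}$. These two images commute, and all other relations hold by (O). The images of the products $s_{i'}s_i$ generate a group that projects onto $C$ in slot $0$. So $G(Q)$ contains $F_2$. Here, however, $\Gamma$ is virtually abelian, so every central extension of $\mathcal W(S)$ is virtually nilpotent.

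## References

* [A] D. Allcock, *Braid pictures for Artin groups*, Trans. Amer. Math. Soc. 354 (2002).
* [BM] M. Barot, B. Marsh, *Reflection group presentations arising from cluster algebras*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1112.2300.
* [BMQS] A. Barbieri, M. Möller, Y. Qiu, J. So, *Quadratic differentials as stability conditions: collapsing subsurfaces*, arXiv:2212.08433.
* [CF] P.-E. Caprace, K. Fujiwara, *Rank-one isometries of buildings and quasi-morphisms of Kac–Moody groups*, Geom. Funct. Anal. 19 (2010).
* [FeST] A. Felikson, M. Shapiro, P. Tumarkin, *Punctured surfaces, quiver mutations, and quotients of Coxeter groups*, arXiv:2412.04960.
* [FLST] A. Felikson, J. W. Lawson, M. Shapiro, P. Tumarkin, *Cluster algebras from surfaces and extended affine Weyl groups*, Transform. Groups 26 (2021); arXiv:2008.00480.
* [FoST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I*, Acta Math. 201 (2008).
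* [FT] A. Felikson, P. Tumarkin, *Coxeter groups and their quotients arising from cluster algebras*, Int. Math. Res. Not. (2016); arXiv:1307.0672.
* [O] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).
* [Q] Y. Qiu, *Moduli spaces of quadratic differentials: Abel–Jacobi map and deformation*, arXiv:2403.10265.
* [QZ1] Y. Qiu, Y. Zhou, *Finite presentations for spherical/braid twist groups from decorated marked surfaces*, arXiv:1703.10053.
* [QZ2] Y. Qiu, Y. Zhou, *Decorated marked surfaces with vortices: cluster braid group vs. braid twist group*, arXiv:2511.00438.
* [RTV] L. Rowen, M. Teicher, U. Vishne, *Coxeter covers of the symmetric groups*, J. Group Theory 8 (2005); arXiv:math/0405185.
* [Si] S. Sinchuk, *Parametrized symmetric groups and the second homology of a group*, arXiv:1705.10912.
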